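\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\textup{(\alph{enumi})}}
\renewcommand{\labelenumi}{\theenumi}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\Modp}{\Mod_p}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\bdy}{\partial}
\newcommand{\setm}{\setminus}
\newcommand{\Np}{N^{1,p}}
\newcommand{\Hc}{\mathcal{H}^1_\infty}
\newcommand{\clOmm}{{\overline{\Om}}^M}

\begin{document}

\title{Modulus ends and the existence of prime ends\\
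for domains in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small
{\bf Abstract}.
Adamowicz, Bj\"orn, Bj\"orn and Shanmugalingam proved that in an almost John
domain every $\Modp$-end is a singleton prime end if $p>Q-1$. We give a
necessary and sufficient condition for this conclusion, valid for all
$1\le p<\infty$ and all domains in which the John condition fails only on a
totally disconnected set. In a John domain, the $\Modp$-ends are exactly the
ends whose impressions have zero $p$-capacity. The same authors asked whether,
in an arbitrary bounded domain, every end is divisible by a prime end. We show
that the answer is no, both in the plane and for topological balls in $\R^3$.
For finitely connected planar domains the answer is yes, and there we determine
all prime ends and their impressions.
}

\medskip
\noindent{\small \emph{Key words and phrases}:
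Capacity, end, John domain, Mazurkiewicz distance, metric space, $p$-modulus,
prime end, principal point.}

\tableofcontents

\section{Introduction}

A boundary intended for the Dirichlet problem should distinguish between the
different ways of leaving a domain, and it should have enough points to account
for all of them. For simply connected planar domains the prime ends of
Carath\'eodory~\cite{Car} do both.
Adamowicz--Bj\"orn--Bj\"orn--Shanmugalingam~\cite{ABBS} proposed a construction
for bounded domains in metric spaces. They order the ends of the domain by
division and call the minimal ones prime ends. They also single out the
$\Modp$-ends by a condition modelled on extremal length.

Two questions arise. When does the modulus condition force an end to be prime?
And is there a prime end below every end? The main result of~\cite{ABBS} on the
first question is Theorem~11.9: if the domain is almost John and $p>Q-1$, where
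$Q$ is a doubling dimension of the measure, then every $\Modp$-end is a prime end
with singleton impression. Its proof bounds the modulus from below by the
one-dimensional Hausdorff content, which is the origin of the restriction on
$p$. Sharp bounds of that type for Euclidean $s$-John domains are due to
Guo~\cite{Guo}.

The second question is Open problem~4.8 in~\cite{ABBS}, where it is answered
positively for domains which are finitely connected at the boundary.
Estep--Shanmugalingam~\cite{ES} and Adamowicz--Shanmugalingam~\cite{AS}
developed the Perron method for prime ends under the assumption that every
totally ordered family of ends has a lower bound. This assumption implies a
positive answer by Zorn's lemma. They point out that it holds for simply
connected planar domains, and that they know of no domain where it fails. The
problem is also recorded as open in
Kline--Lindquist--Shanmugalingam~\cite{KLS}.

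In this paper we obtain a sharp form of Theorem~11.9 in~\cite{ABBS} and solve
the open problem. After the preliminaries in Section~\ref{sect-prelim}, we attach
in Section~\ref{sect-John} to every domain $\Om$ the compact set
$Z\subset\bdy\Om$ where the John condition fails. We show that the impression of
a $\Modp$-end has zero capacity outside $Z$. When $Z$ is totally disconnected, we
deduce for every $p\ge1$ that all $\Modp$-ends are singleton prime ends \emph{if
and only if} no continuum in the Mazurkiewicz boundary projects onto a set of
zero capacity (Theorem~\ref{thm-main}). In almost John domains $Z$ has zero
length, and for $p>Q-1$ the capacity condition is automatic, so this contains
the earlier theorem.

Section~\ref{sect-planar} provides a way of constructing ends in planar domains.
It shows in particular that the definitions of ends in \cite{ABBS} and \cite{ES}
agree in the plane. In Section~\ref{sect-counter} we construct a planar domain
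with an end which is a $\Modp$-end for every $p$ but is \emph{not divisible by
any prime end} (Theorem~\ref{thm-counter}). Thus the open problem has a negative
answer, and the assumption in \cite{ES} and \cite{AS} can fail. Here $Z$ lies in
a line segment, so total disconnectedness cannot be omitted from
Theorem~\ref{thm-main}. A second counterexample is a topological ball in $\R^3$.

The planar counterexample has countably many complementary components.
Section~\ref{sect-fin} shows that finitely many are not enough. In that case the
prime ends correspond bijectively to the boundary points of a conformally
equivalent circle domain, and every $\Modp$-end is divisible by exactly one
prime end, with no John condition at all. For simply connected domains, the
impressions turn out to be the sets of principal points of Carath\'eodory's
prime ends. The capacity estimates are proved in an appendix.

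\section{Preliminaries}\label{sect-prelim}

We use the setting of~\cite{ABBS}, and refer to Bj\"orn--Bj\"orn~\cite{BB} for
the Newtonian space $\Np$ and the minimal $p$-weak upper gradient $g_u$.

\medskip
\emph{Throughout, $1\le p<\infty$ and $(X,d,\mu)$ is a complete metric space with
a doubling measure, supporting a $p$-Poincar\'e inequality with dilation
$\la\ge1$. Moreover, $\Om\ne X$ is a bounded domain in $X$.}
\medskip

Then $X$ is proper and $L$-quasiconvex for some $L\ge1$, and connected open sets
are pathconnected. We let $Q$ be any exponent such that
$\mu(B(y,r))\ge c(r/R)^Q\mu(B(x,R))$, with a fixed $c>0$, for $0<r\le R$ and
$y\in B(x,R)$. We write $\de(x)=\dist(x,X\setm\Om)$, and $u_B$ is the mean of $u$
over $B$.

A \emph{continuum} is a compact connected set with more than one point. By the
boundary bumping theorem, every relative neighborhood of a point in a continuum
contains a continuum through that point, see Corollary~5.5 in
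Nadler~\cite{Nad}. A connected set $A$ satisfies $\diam A\le2\Hc(A)$, where $\Hc$
is the Hausdorff content defined using radii.

The capacity $C_p(A)$ is the infimum of $\|u\|_{\Np(X)}^p$ over all $u$ with
$u\ge1$ on $A$. It is countably subadditive and outer, by Theorems~1.27 and~5.31
in~\cite{BB}. For $E,K\subset\Om$, let $\Modp(E,K,\Om)$ be the $p$-modulus of the
family of nonconstant rectifiable curves joining $E$ to $K$ in $\Om$. If $E$ and
$K$ are disjoint, then Lemma~A.1 in~\cite{ABBS} states that
\begin{equation}\label{eq-mod-cap}
 \Modp(E,K,\Om)=\inf_u\int_\Om g_u^p\,d\mu,
\end{equation}
where $u\in\Np(\Om)$, $0\le u\le1$, $u=1$ on $E$ and $u=0$ on $K$.

The \emph{Mazurkiewicz distance} $d_M(x,y)$ is the infimum of the diameters of
the connected subsets of $\Om$ containing $x$ and $y$. It induces the given
topology on $\Om$, and its open balls are connected. Let
$\clOmm=\Om\cup\bdy_M\Om$ be the completion. The identity extends to a
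$1$-Lipschitz map $\Psi:\clOmm\to\overline\Om$ with
$\Psi(\bdy_M\Om)\subset\bdy\Om$.

\begin{deff}\label{def-end}
A \emph{chain} is a decreasing sequence of connected sets $E_k\subsetneq\Om$,
with closures meeting $\bdy\Om$, such that
\begin{equation}\label{eq-eps}
 \eps_k:=\dist(\Om\cap\bdy E_k,\Om\cap\bdy E_{k+1})>0\quad\text{for all }k,
\end{equation}
and such that the \emph{impression} $I[E_k]=\bigcap_k\overline{E}_k$ lies in
$\bdy\Om$. A chain $\{F_k\}$ \emph{divides} $\{E_k\}$ if each $E_k$ contains some
$F_l$. An \emph{end} $[E_k]$ is a class of chains dividing each other. It is a
\emph{prime end} if no other end divides it, a \emph{singleton end} if its
impression is a point, and a \emph{$\Modp$-end} if $\Modp(E_k,K,\Om)\to0$ for
every compact $K\subset\Om$.
\end{deff}

Every end has a chain consisting of open sets, by Remark~4.5 in~\cite{ABBS}. By
compactness, every neighborhood of $I[E_k]$ contains $E_k$ for large $k$. A
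connected set meeting both $E_{k+1}$ and $\Om\setm E_k$ in $\Om$ meets both
boundaries in~\eqref{eq-eps}. Hence, for connected $A\subset\Om$,
\begin{equation}\label{eq-sep}
 A\cap E_{k+1}\ne\varnothing\ \text{ and }\ \diam A<\eps_k
 \quad\Longrightarrow\quad A\subset E_k .
\end{equation}

The domain $\Om$ is \emph{finitely connected at the boundary} if each boundary
point has arbitrarily small neighborhoods $G$ for which $G\cap\Om$ has finitely
many components. It is \emph{locally connected at the boundary} if $G\cap\Om$ can
be taken connected. The following facts are Proposition~7.1, Lemma~7.2,
Theorem~10.10 and Proposition~10.7 in~\cite{ABBS}. Part~\ref{k-b} is due to
Bj\"orn--Bj\"orn--Shanmugalingam~\cite{BBS}.

\begin{thm}\label{thm-known}
\begin{enumerate}
\item\label{k-a} Singleton ends are prime ends, and
$\diam I[E_k]=\lim_k\diam E_k$ for every end.
\item\label{k-b} $\Om$ is finitely connected at the boundary if and only if
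$\clOmm$ is compact.
\item\label{k-c} If $\Om$ is finitely connected at the boundary and
$x\in I[E_k]$, then $[E_k]$ is divisible by a prime end with impression $\{x\}$.
\end{enumerate}
\end{thm}

\section{Modulus ends and the John condition}\label{sect-John}

A domain is a \emph{John domain} if, for some $C$, each of its points can be
joined to a fixed center by a curve $\ga$, parameterized by arc length, along
which the distance from $\ga(t)$ to the complement is at least $t/C$.
Following~\cite{ABBS}, $\Om$ is \emph{almost John} if there are closed sets $F$
with arbitrarily small $\Hc(F)$ such that $\Om\setm F$ is a John domain. We
localize the condition instead.

\begin{deff}
Fix $x_0\in\Om$. For $M=1,2,\ldots$, let $\Om_M$ consist of those $y\in\Om$ for
which there is a (possibly constant) curve $\ga:[0,1]\to\Om$ from $y$ to $x_0$
with
\begin{equation}\label{eq-John}
 \diam\ga([0,t])\le M\de(\ga(t))\quad\text{for }0\le t\le1.
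\end{equation}
The \emph{non-John set} of $\Om$ is
$Z=\bigcap_{M=1}^\infty\overline{\Om\setm\Om_M}$.
\end{deff}

\begin{remark}\label{rmk-Z}
The components of the sets $\{\de>\eps\}$ containing $x_0$ exhaust $\Om$ as
$\eps\to0$, and each lies in some $\Om_M$. So $Z$ is a compact subset of
$\bdy\Om$. Appending a fixed curve to $\ga$ only changes the constant
in~\eqref{eq-John}. Thus $Z$ does not depend on $x_0$, and every John subdomain
of $\Om$ lies in some $\Om_M$. Consequently $Z=\varnothing$ for John domains. For
almost John domains, $Z$ lies in each of the sets $F$ above, so $\Hc(Z)=0$ and
$Z$ is totally disconnected.
\end{remark}

Our first result needs no assumption on the domain.

\begin{thm}\label{thm-cap}
Let $[E_k]$ be an end with impression $I$.
\begin{enumerate}
\item\label{c-a} If $C_p(I)=0$, then $[E_k]$ is a $\Modp$-end.
\item\label{c-b} If $[E_k]$ is a $\Modp$-end, then $C_p(I\setm Z)=0$.
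\end{enumerate}
In particular, an end of a John domain is a $\Modp$-end if and only if its
impression has zero capacity.
\end{thm}

\begin{proof}
\ref{c-a} Let $K\subset\Om$ be compact, and let $\eta:X\to[0,1]$ be Lipschitz with
$\eta=0$ on $K$ and $\eta=1$ near $\bdy\Om$. As $C_p$ is outer, there are
functions $u:X\to[0,1]$ of arbitrarily small $\Np(X)$-norm which equal $1$ near
$I$. Then $u\eta=1$ on $E_k$ for large $k$. By \eqref{eq-mod-cap} and the Leibniz
rule, $\lim_k\Modp(E_k,K,\Om)\le C\|u\|^p_{\Np(X)}$, with $C$ independent of $u$.

\ref{c-b} For all $M$ and $k$ we have
\[
 I\setm\overline{\Om\setm\Om_M}\subset\bdy\Om\cap\overline{E_{k+1}\cap\Om_M}.
\]
Letting $k\to\infty$ in Lemma~\ref{lem-est} shows that the left-hand side has
zero capacity. The union of these sets over $M$ is $I\setm Z$.
\end{proof}

The following is the main result of this section.

\begin{thm}\label{thm-main}
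Assume that $Z$ is totally disconnected, which holds e.g.\ if $\Om$ is almost
John. Then $\Om$ is finitely connected at the boundary, and for each
$1\le p<\infty$ the following are equivalent\/\textup{:}
\begin{enumerate}
\item\label{m-a} every $\Modp$-end is a prime end\/\textup{;}
\item\label{m-b} every $\Modp$-end is a prime end with singleton
impression\/\textup{;}
\item\label{m-c} $C_p(\Psi(Y))>0$ for every continuum $Y\subset\bdy_M\Om$.
\end{enumerate}
\end{thm}

For the proof we need two lemmas.

\begin{lem}\label{lem-cpt}
If $Z$ is totally disconnected, then $\clOmm$ is compact.
\end{lem}

\begin{proof}
If not, there are $\eps>0$ and $y_n\in\Om$ with $d_M(y_n,y_m)\ge5\eps$ for
$n\ne m$. After discarding at most one point, $d_M(y_n,x_0)\ge2\eps$ for all $n$.
So there are curves $A_n\subset\Om$ of diameter $\eps$ starting at $y_n$. Along a
subsequence they converge in the Hausdorff distance to a continuum $A$. Choose
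$x\in A\setm Z$ and $z_n\in A_n$ with $z_n\to x$. Then there is $M$ such that
$z_n\in\Om_M$ for large $n$.

Follow a curve from $z_n$ satisfying \eqref{eq-John} until its diameter is $\eps$
or it terminates, and let $w_n$ be the point reached. Then
$\de(w_n)\ge\min\{\eps/M,\de(x_0)\}$, so a subsequence of $\{w_n\}$ converges in
$\Om$, and hence with respect to $d_M$. But $d_M(w_n,y_n)\le2\eps$ gives
$d_M(w_n,w_m)\ge\eps$ for $n\ne m$, a contradiction.
\end{proof}

\begin{lem}\label{lem-Y}
For every continuum $Y\subset\bdy_M\Om$ there is a nonsingleton end with
impression $\Psi(Y)$. In particular, $\Psi(Y)$ is a continuum.
\end{lem}

\begin{proof}
For $\xi\in Y$, the set $V(\xi,r)=\{y\in\Om:d_M(y,\xi)<r\}$ is connected. Indeed,
any two of its points lie in a $d_M$-ball of $\Om$ which is centered close to
$\xi$ and contained in $V(\xi,r)$. Also $V(\xi,r)$ meets $V(\xi',r)$ if
$d_M(\xi,\xi')<r$. Since $Y$ is connected, so is
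$V_k=\bigcup_{\xi\in Y}V(\xi,2^{-k})$.

Let $E_k$ be the component of $\{y\in\Om:\dist(y,\Psi(Y))<2^{-k}\}$ containing
$V_k$. These sets decrease, and $\dist(\,\cdot\,,\Psi(Y))=2^{-k}$ on
$\Om\cap\bdy E_k$. After omitting finitely many of them we get a chain with
impression $\Psi(Y)$. As $E_k$ is connected, $\diam E_k$ is at least the
$d_M$-diameter of $V_k$, and thus at least that of $Y$. By
Theorem~\ref{thm-known}\,\ref{k-a}, the impression is not a point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Lemma~\ref{lem-cpt} and Theorem~\ref{thm-known}, $\Om$ is finitely connected
at the boundary and its prime ends are exactly the singleton ends. This gives
\ref{m-a} $\Leftrightarrow$ \ref{m-b}.

\ref{m-b} $\Rightarrow$ \ref{m-c}
If $C_p(\Psi(Y))=0$, then the nonsingleton end from Lemma~\ref{lem-Y} is a
$\Modp$-end by Theorem~\ref{thm-cap}\,\ref{c-a}.

\ref{m-c} $\Rightarrow$ \ref{m-b}
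Suppose that $[E_k]$ is a $\Modp$-end whose impression $I$ is a continuum. Let
$Y_0$ be the intersection of the closures of the sets $E_k$ in $\clOmm$. By
compactness, $Y_0$ is connected and $\Psi(Y_0)=I$. So $Y_0$ is a continuum in
$\bdy_M\Om$. Since $I\not\subset Z$, the relatively open set
$Y_0\setm\Psi^{-1}(Z)$ is nonempty, and therefore contains a continuum $Y$.
Theorem~\ref{thm-cap}\,\ref{c-b} gives $C_p(\Psi(Y))\le C_p(I\setm Z)=0$,
contradicting~\ref{m-c}.
\end{proof}

\begin{cor}\label{cor-main}
Assume that $Z$ is totally disconnected. If $\bdy\Om$ contains no continuum of
zero capacity, in particular if $p>Q-1$, then every $\Modp$-end is a prime end
with singleton impression. If $\Om$ is locally connected at the boundary, then
this condition on $\bdy\Om$ is also necessary.
\end{cor}

\begin{proof}
The first part follows from Theorem~\ref{thm-main} and Lemmas~\ref{lem-Y}
and~\ref{lem-Q}. In the second part $\Psi$ is a homeomorphism onto
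$\overline\Om$, by Corollaries~10.9 and~10.14 in~\cite{ABBS}.
\end{proof}

The next two examples show that we gain both new domains and new exponents.

\begin{example}
Let $S\subset[0,1]$ be a Cantor set of positive length, with bounded
complementary intervals $(m_j-l_j,m_j+l_j)$, and let
\[
 \Om=((-1,2)\times(-1,0))\cup
 \bigcup_j\{(x,y):0\le y<l_j\text{ and }|x-m_j|<(l_j-y)^2\}.
\]
Then $Z$ consists of the tips $(m_j,l_j)$ of the cusps and their limit set
$S\times\{0\}$. It is totally disconnected, but $\Hc(Z)>0$, so $\Om$ is not almost
John.
\end{example}

\begin{example}\label{ex-exp}
In unweighted $\R^2$ every continuum has positive capacity for all $p\ge1$.
Indeed, one of its projections has positive length, so the segments meeting it
have positive $p$-modulus, whereas $p$-almost every curve avoids a set of zero
capacity (Proposition~1.48 in~\cite{BB}). Thus Corollary~\ref{cor-main} covers the
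endpoint $p=1=Q-1$.

Next equip $\R^2$ with $d\mu=|x|^\alpha\,dx$, $\alpha>0$. The standing assumptions
hold for all $p>1$, see Heinonen--Kilpel\"ainen--Martio~\cite{HKM}, and the least
possible $Q$ is $2+\alpha$. Every continuum contains one avoiding the origin, and
so has positive capacity. Hence Corollary~\ref{cor-main} applies for all $p>1$,
while Theorem~11.9 in~\cite{ABBS} requires $p>1+\alpha$.
\end{example}

\section{Ends in planar domains}\label{sect-planar}

In this section $X=\R^2$. It is natural to build ends from shrinking
$d_M$-neighborhoods of connected sets. Their relative boundaries are separated
with respect to $d_M$, but need not satisfy~\eqref{eq-eps}. In the plane this
can be repaired.

\begin{lem}\label{lem-gen}
Let $A_1\supset A_2\supset\cdots$ be nonempty connected subsets of
$\Om\subset\R^2$ with $\sup_{A_k}\de\to0$, and let
$N_k=\{z\in\Om:d_M(z,A_k)<2^{-k}\}$. Then there is a chain $\{G_k\}_{k\ge k_0}$
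with
\[
 N_{k+1}\subset G_k\subset N_k .
\]
Its impression is $\bigcap_k\overline{A}_k$, and it divides a chain $\{F_l\}$ if
and only if each $F_l$ contains some $A_k$.
\end{lem}

We call $[G_k]$ the end \emph{generated by} $\{A_k\}$.

\begin{proof}
Call $a\in\R$ a good abscissa if $\{y:(a,y)\in\bdy\Om\}$ is nowhere dense in $\R$,
and define good ordinates similarly. Since $\bdy\Om$ is closed and nowhere dense,
so is $\{a:\{a\}\times J\subset\bdy\Om\}$ for every nondegenerate interval $J$
with rational end points. Thus all abscissas outside a meager set are good, and
likewise for ordinates.

We choose inductively finite sets $S_k$ of good abscissas and $T_k$ of good
ordinates. We require that the grid
$\Gamma_k=(S_k\times\R)\cup(\R\times T_k)$ cuts a rectangular neighborhood of
$\overline\Om$ into closed rectangles of diameter less than $2^{-k-2}$. We also
require that $S_{k+1}\cap S_k=T_{k+1}\cap T_k=\varnothing$, and that
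$S_{k+1}\times T_k$ and $S_k\times T_{k+1}$ avoid $\bdy\Om$. As the elements of
$S_k$ and $T_k$ are good, only meager sets of coordinates are excluded, and the
choice is possible by Baire's theorem. It ensures that
\begin{equation}\label{eq-grid}
 \Gamma_k\cap\Gamma_{k+1}\cap\bdy\Om=\varnothing .
\end{equation}

Consider the components of the sets $\Om\cap R$, where $R$ is a closed rectangle
of the $k$th grid, and let $G_k$ be the union of those which meet $N_{k+1}$. Since
$N_{k+1}$ is connected, $G_k$ is a connected set containing $N_{k+1}$. On $G_k$ we
have $d_M(\,\cdot\,,A_k)\le\frac34 2^{-k}$, so
$\Om\cap\overline{G}_k\subset N_k$. In particular, $\Om\cap\bdy G_{k+1}$ lies in
the open subset $N_{k+1}$ of $G_k$, and so
\begin{equation}\label{eq-disj}
 \Om\cap\bdy G_k\cap\bdy G_{k+1}=\varnothing .
\end{equation}
A disk in $\Om\setm\Gamma_k$ is contained in $G_k$ or disjoint from it, whence
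$\Om\cap\bdy G_k\subset\Gamma_k$. A common point of the closures of
$\Om\cap\bdy G_k$ and $\Om\cap\bdy G_{k+1}$ would therefore lie in $\Om$,
by~\eqref{eq-grid}, contradicting~\eqref{eq-disj}. These closures are compact,
so \eqref{eq-eps} holds.

Moreover, $\bigcap_k\overline{G}_k=\bigcap_k\overline{A}_k$ is a nonempty subset
of $\bdy\Om$, and $G_k\ne\Om$ for large $k$. So we have a chain. If it divides
$\{F_l\}$, then each $F_l$ contains some $G_k\supset A_{k+1}$. Conversely, if
$A_k\subset F_{l+1}$ for large $k$, then $N_k\subset F_l$ for large $k$,
by~\eqref{eq-sep}.
\end{proof}

In \cite{AS}, \cite{ES} and \cite{KLS}, the distance in \eqref{eq-eps} is measured
with respect to $d_M$. This allows more chains, but in the plane it gives nothing
new.

\begin{cor}\label{cor-ES}
For bounded planar domains, the ends and prime ends in the sense of\/~\cite{ES}
coincide with those in Definition~\ref{def-end}.
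\end{cor}

\begin{proof}
A chain $\{E_k\}$ in the sense of~\cite{ES} still satisfies \eqref{eq-sep}, with
some $\eps_k>0$. Apply Lemma~\ref{lem-gen} with $A_k=E_k$. Then
$E_{k+1}\subset G_k$, and each $E_l$ contains $N_k\supset G_k$ for large $k$. So
the two chains divide each other.
\end{proof}

\section{Ends not divisible by any prime end}\label{sect-counter}

We now answer Open problem~4.8 in~\cite{ABBS}. The spaces in this section and the
next are unweighted.

\begin{thm}\label{thm-counter}
There is a domain $\Om\subset\R^2$, obtained by removing countably many horizontal
segments from a rectangle, with an end which is a $\Modp$-end for all
$1\le p<\infty$ and is not divisible by any prime end.
\end{thm}

By Corollary~\ref{cor-ES} and Zorn's lemma, this domain violates Assumption~4.7
in~\cite{ES}, which says that every totally ordered family of ends has a lower
bound.

The domain is a double comb, as in Example~5.4 in~\cite{ABBS}, with an extra slit
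in every second corridor. Each extra slit can be passed either by a long detour
or through a short channel. We shall define an end which blocks, for each fixed
length, all but finitely many channels of that length. Any end dividing it must
then make detours around arbitrarily short channels, and these detours can be
removed.

\begin{proof}
\emph{Step} 1. \emph{The domain and the end.}
Let $c_n=8^{-n}$, $b_n=2c_n$ and $a_n=4c_n$. Let $\{s_n\}_{n=1}^\infty$ be a
sequence in $\{2^{-j}:j\ge1\}$ taking each of these values infinitely often.
Obtain $\Om$ from $(-2,2)\times(0,1)$ by removing the slits
\[
 (-2,0]\times\{a_n\},\quad[-s_n,1]\times\{b_n\}\quad\text{and}\quad
 [-1,2)\times\{c_n\},\qquad n=1,2,\ldots.
\]
Thus $\Om$ consists of the cells $R_n=\Om\cap\{c_n<y<c_{n-1}\}$, joined by the
doors $D_n=(-2,-1)\times\{c_n\}$. Put
\[
 E_k=(\Om\cap\{y<c_k\})\setm
 \bigcup_{n:\,s_n\ge2^{1-k}}[-s_n+2^{-k},-2^{-k}]\times(b_n,a_n).
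\]
Each cell remains connected after this removal. Its top strip is joined to the
right part of its middle strip through $(0,2)\times\{a_n\}$, and both parts of the
middle strip are joined to the bottom strip. So the sets $E_k$ are connected.
They decrease, and $\bigcap_k\overline{E}_k$ lies on the line $y=0$.

A point of $\Om\cap\bdy E_k$ either belongs to $D_k$, or has as its abscissa an odd
multiple of $2^{-k}$ in $[-\frac12,0]$. Hence \eqref{eq-eps} holds and $[E_k]$ is
an end.

A compact set $K\subset\Om$ lies in $\{y>c_m\}$ for some $m$. If $k>m$, a curve
from $K$ to $E_k$ must pass successively through $(0,2)\times\{a_n\}$ and $D_n$ for
$n=m+1,\ldots,k$. Its length is thus at least $k-m$. Therefore
$\Modp(E_k,K,\Om)\le4(k-m)^{-p}\to0$.

It remains to show that an arbitrary end $[F_k]$ dividing $[E_k]$ is not prime. We
take the sets $F_k$ open.

\emph{Step} 2. \emph{Finding detours.}
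Let $T_n=\{-s_n/2\}\times(b_n,a_n)$. The broken line
\[
 ((-2,-s_n/2]\times\{a_n\})\cup T_n\cup([-s_n/2,2)\times\{b_n\})
\]
separates the rectangle, and meets $\Om$ in $T_n\cup((1,2)\times\{b_n\})$. Given
$j$, choose $l\ge j$ with $F_l\subset E_{j+1}$. The connected set $F_l$ contains
points of arbitrarily small height, so it meets the broken line for all large
$n$. If $s_n=2^{-j}$, then $T_n\cap E_{j+1}=\varnothing$. We can therefore choose
$n_1<n_2<\cdots$ and points $z_j$ such that
\[
 s_{n_j}=2^{-j}\quad\text{and}\quad z_j\in F_j\cap((1,2)\times\{b_{n_j}\}).
\]

\emph{Step} 3. \emph{Removing the detours.}
Let
\[
 W_j=R_{n_j}\cap\{x>0\},\quad W=\bigcup_jW_j\quad\text{and}\quad
 U_j=R_{n_j}\cap\{|x|<2^{1-j}\}.
\]
The open set $U_j$ is connected, since its three strips are joined through
$(0,2^{1-j})\times\{a_{n_j}\}$ and $(-2^{1-j},-2^{-j})\times\{b_{n_j}\}$. Moreover,
$\diam U_j\to0$ and $\Om\cap\bdy W_j\subset U_j\setm W$. Define the decreasing sets
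\[
 A_k=(F_k\setm W)\cup\bigcup_{j:\,U_j\cap F_k\ne\varnothing}U_j .
\]

We claim that $A_k$ is connected. Two points of the nonempty set $F_k\setm W$ are
joined by a curve in $F_k$, which meets only finitely many $W_j$. For each such
$j$ in turn, replace the part between the first and last visits to
$\overline{W}_j$, if any visits remain, by a curve in $U_j$. The new part stays in
the cell $R_{n_j}$, so it meets no other $\overline{W}_i$. The result is a curve in
$A_k$. Furthermore, if $U_j$ meets $F_k$, then it meets $F_k\setm W$. Indeed, either
$F_k$ avoids $W_j$, or it meets $\Om\cap\bdy W_j$, being connected and not contained
in $W_j$. This proves the claim.

Each fixed $U_j$ is disjoint from $F_k$ for large $k$, and $\diam U_j\to0$. So by
\eqref{eq-sep}, each $F_l$ contains $A_k$ for large $k$. By Lemma~\ref{lem-gen},
$\{A_k\}$ generates an end $[G_k]$ dividing $[F_k]$.

Finally, let $j\ge2$. A connected subset of $\Om$ which contains $z_j$ and has
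diameter less than $\frac12$ lies in $\{x>\frac12\}$, and hence in
$R_{n_j}\cap\{x>\frac12\}$. This set is disjoint from $A_1$. Thus
$d_M(z_j,A_1)\ge\frac12$, and $z_j$ belongs to none of the sets $G_k$. As
$z_j\in F_j$, the end $[F_k]$ does not divide $[G_k]$. So $[G_k]\ne[F_k]$, and
$[F_k]$ is not a prime end.
\end{proof}

\begin{remark}
Each $\Om\cap\{y>c_n\}$ is a rectangle with finitely many disjoint slits, and thus
a John domain. So $Z\subset[-2,2]\times\{0\}$ by Remark~\ref{rmk-Z}.
Condition~\ref{m-c} in Theorem~\ref{thm-main} holds for all $p$, by
Lemma~\ref{lem-Y} and Example~\ref{ex-exp}, while \ref{m-a} fails for all $p$.
Hence that theorem breaks down as soon as $Z$ is allowed to contain a segment.
\end{remark}

In space, no holes are needed. The mechanism is different, and depends on the use
of the given metric in~\eqref{eq-eps}.

\begin{thm}\label{thm-ball}
There is a bounded domain in $\R^3$, homeomorphic to a ball, with an end which is
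not divisible by any prime end.
\end{thm}

\begin{proof}
\emph{Step} 1. \emph{The domain and the end.}
Let $h_n=6^{-n}$, let $\{t_n\}_{n=1}^\infty$ be dense in $[-1,1]$, and let
$J_n=\{x:4-h_n<(-1)^nx<4\}$. Denote the second coordinate by $y$. Let $\Om$ be the
union, over $n\ge1$, of the following bars, links, plates and pins:
\begin{align*}
 H_n&=(-4,4)\times(4h_n,5h_n)\times(-h_n,h_n),\\
 L_n&=J_n\times[5h_{n+1},4h_n]\times(-h_{n+1},h_{n+1}),\\
 \Delta_n&=(-2,2)\times(2h_n,3h_n)\times(-2,2),\\
 V_n&=(t_n-h_n,t_n+h_n)\times[3h_n,4h_n]\times(-h_n,h_n).
\end{align*}
The bars and links form a zigzag tube, and the plate $\Delta_n$ hangs from $H_n$ by
the pin $V_n$. The boxes are glued along rectangles in the pattern of a tree. So
$\Om$ is an increasing union of open $3$-cells, and is itself an open $3$-cell by
Brown~\cite{Brown}. The sets $E_k=\Om\cap\{y<h_k\}$ form a chain.

Let $[F_k]$ divide $[E_k]$, with $F_k$ open, and let $\eps_k$ be the
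distances~\eqref{eq-eps} for $\{F_k\}$. Put $q_n=(t_n,\frac52h_n,0)$. For $n\ge2$,
each point of $H_n\cup L_n\cup\{q_n\}$ lies in a connected subset of $\Om$ of
diameter $O(h_n)$ which contains a cross-section of $H_n$ separating $E_{n+1}$ from
$\Om\setm E_{n-1}$. This set meets $F_{k+1}$ if $n$ is large. By \eqref{eq-sep}, for
each $k$,
\begin{equation}\label{eq-trunk}
 H_n\cup L_n\cup\{q_n\}\subset F_k\quad\text{for all large }n.
\end{equation}

\emph{Step} 2. \emph{The sets $F_k$ reach far into the plates.}
Let $\Pi_n=\Delta_n\cap\{y=\frac52h_n\}$. We claim that for each $k$ there are
arbitrarily large $n$ with $F_k\cap\Pi_n\not\subset B(q_n,\frac12)$.

Suppose that this fails for some $k$, and consider only large $n$. Identify $\Pi_n$
with $(-2,2)^2$ by dropping $y$. For $l=k,k+1$, take the component of
$F_l\cap\Pi_n$ containing $q_n$, add the bounded components of its complement in
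the plane, and call the result $U_n^l$. This is a simply connected domain of
diameter at most $1$, so its boundary and complement are connected. Its boundary
is the projection of a subset of $\Pi_n\cap\bdy F_l$. By \eqref{eq-sep} and
\eqref{eq-trunk}, $U_n^l$ contains a disk around $(t_n,0)$ with radius independent
of $n$.

Since $\eps_k>0$ and $h_n\to0$, the boundaries of $U_n^k$ and $U_m^{k+1}$ are
disjoint for large $n$ and $m$. Hence these two domains are nested or disjoint.
Cover $S=[-1,1]\times\{0\}$ by finitely many such $U_n^k$, and also by finitely
many such $U_m^{k+1}$. Let $U$ be maximal under inclusion among the members of both
covers. Since $U$ meets $S$ without containing it, $\bdy U$ contains a point of
$S$. This point lies in a member $U'$ of the other cover. Then $U'$ meets $U$ and
is not contained in it, so $U\subsetneq U'$. This contradiction proves the claim.

We can thus choose $n_1<n_2<\cdots$ and $z_j\in F_j\cap\Delta_{n_j}$ with
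$|z_j-q_{n_j}|\ge\frac12$. Passing to a subsequence, we may assume that
$q_{n_j}\to q$.

\emph{Step} 3. \emph{Cutting off the plates $\Delta_{n_j}$.}
Choose strictly decreasing $r_k>0$ with $10r_k<\min\{1,\eps_1,\ldots,\eps_k\}$. Let
$F_k'$ be the union of $F_k$ and the components of $\Om\cap B(q,r_k)$ which meet it.
Then $F_{k+1}\subset F'_{k+1}\subset F_k$ by \eqref{eq-sep}, and $\Om\cap\bdy F_k'$
avoids $B(q,r_k)$. If $z\in\Om\cap\bdy F_k'$ is not in $\bdy F_k$, then
$|z-q|=r_k$ and some added component meets $\Om\cap\bdy F_k$. So every point of
$\Om\cap\bdy F'_k$ is within distance $2r_k$ of $\Om\cap\bdy F_k$, and
\begin{equation}\label{eq-Fprime}
 \dist(\Om\cap\bdy F_k',\Om\cap\bdy F'_{k+1})\ge\eps_k-4r_k>0.
\end{equation}

Next choose $m_1<m_2<\cdots$ such that $L_{m_k}\subset F_{k+1}$, and such that
$V_{n_j}\subset B(q,r_{k+2})$ whenever $n_j>m_k$. The sets
\[
 (F_k'\cap E_{m_k})\setm\bigcup_j(\Delta_{n_j}\setm B(q,r_{k+2}))
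\]
are then open and decreasing. By \eqref{eq-trunk}, the $k$th set has a component
$G_k$ containing $H_n\cup L_n$ for all large $n$. We have
\[
 \Om\cap\bdy G_k\subset(\Om\cap\bdy F'_k)\cup\bdy B(q,r_{k+2})\cup\Sigma_k,
 \quad\text{where }\Sigma_k=\Om\cap\{y=h_{m_k}\}.
\]
Each of these three sets is at a positive distance from each of the three sets with
index $k+1$. For the first sets this is \eqref{eq-Fprime}. The two spheres are
disjoint and lie in $B(q,r_{k+1})$, which the other four sets avoid. Finally,
$\Sigma_k$ and $\Sigma_{k+1}$ lie at different heights, and for $i=k,k+1$ the slab
$\Om\cap\{|y-h_{m_i}|<h_{m_i+1}\}$ lies in $L_{m_i}\subset F_{k+1}$, so it avoids
$\bdy F_k'$ and $\bdy F'_{k+1}$.

Thus $\{G_k\}$ is a chain, and it divides $\{F_k\}$. For large $j$ we have
$z_j\in F_j\setm G_1$. So $[G_k]\ne[F_k]$, and $[F_k]$ is not a prime end.
\end{proof}

\section{Finitely connected planar domains}\label{sect-fin}

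In this section $\Om\subset\R^2=\mathbb{C}$ is a bounded domain whose complement has
finitely many components. We do not assume that it is finitely connected at the
boundary. By Koebe's theorem (see Chapter~V in Goluzin~\cite{Gol}) there is a
conformal map $f$ of a bounded domain $D$ onto $\Om$, where $\bdy D$ consists of
finitely many disjoint circles and points. Let $\varphi=f^{-1}$.

For $\zeta\in\bdy D$ let $\nu$ be the inner unit normal, or any unit vector if
$\zeta$ is isolated. Choose $r_0>0$ such that $B(\zeta+r\nu,r)\subset D$ and
$S(\zeta,r):=D\cap\bdy B(\zeta,r)$ is connected for $0<r\le r_0$. Put
$\ga_\zeta(r)=f(\zeta+r\nu)$, and let $P_\zeta$ be the end generated by the sets
$\ga_\zeta((0,r_0/k])$.

\begin{thm}\label{thm-fin}
\begin{enumerate}
\item\label{f-a} Every end of $\Om$ is divisible by a prime end.
\item\label{f-b} The map $\zeta\mapsto P_\zeta$ is a bijection from $\bdy D$ onto
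the set of prime ends. The impression of $P_\zeta$ is the cluster set of
$\ga_\zeta(r)$ as $r\to0$.
\item\label{f-c} For $1\le p<\infty$, every $\Modp$-end is divisible by exactly one
prime end. If $\Om$ is finitely connected at the boundary, then every $\Modp$-end is
a prime end with singleton impression.
\end{enumerate}
\end{thm}

For simply connected domains, \ref{f-a} was noted in~\cite{ES}. In that case
$\bdy D$ also parameterizes Carath\'eodory's prime ends, and by Lindel\"of's theorem
the radial cluster set is the set of principal points, see Theorem~2.16 in
Pommerenke~\cite{Pom}. So the two kinds of prime ends correspond bijectively, and
the impression in the sense of~\cite{ABBS} is the set of principal points. This
explains Examples~5.1 and~5.4 in~\cite{ABBS}. Steps~1 and~2 below use the classical
length--area arguments behind the lemmas of Koebe and Wolff, cf.\ Chapter~2
in~\cite{Pom}.

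\begin{proof}
\emph{Step} 1. \emph{$\varphi$ is uniformly continuous with respect to $d_M$.}
Otherwise there are connected sets $\sigma_n\subset\Om$ shrinking to a point $w$,
with $\diam\varphi(\sigma_n)\ge\eta>0$. By continuity $w\in\bdy\Om$, so we may assume
that $\dist(\zeta,\varphi(\sigma_n))\to0$ for some $\zeta\in\bdy D$. Fix $r>0$ with
$2r<\min\{r_0,\eta/3\}$, and let $J=\{\zeta+t\nu:r\le t\le2r\}$. For large $n$, each
$S(\zeta,t)$ with $r\le t\le2r$ contains an arc from $J$ to $\varphi(\sigma_n)$. By
conformal invariance and the Cauchy--Schwarz inequality,
\[
 \Mod_2(f(J),\sigma_n,\Om)=\Mod_2(J,\varphi(\sigma_n),D)
 \ge\int_r^{2r}\frac{dt}{2\pi t}=\frac{\log2}{2\pi}.
\]
But the left-hand side tends to zero, since $\sigma_n$ shrinks to a point outside
the compact set $f(J)$.

\emph{Step} 2. \emph{The ends divisible by $P_\zeta$.}
For an end $E=[E_k]$ put $\Lambda(E)=\bigcap_k\overline{\varphi(E_k)}$. This is a
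nonempty compact connected subset of $\bdy D$, and $\Lambda(F)\subset\Lambda(E)$ if
$F$ divides $E$. Step~1 gives $\Lambda(P_\zeta)=\{\zeta\}$. We claim that
\begin{equation}\label{eq-Lambda}
 P_\zeta\text{ divides }E\quad\Longleftrightarrow\quad\zeta\in\Lambda(E).
\end{equation}
Only the implication from right to left remains. Let $\zeta\in\Lambda(E)$ and
\[
 \omega(r)=\biggl(\int_{D\cap B(\zeta,4r)}|f'|^2\,dx\,dy\biggr)^{1/2},
 \quad0<2r\le r_0 .
\]
As $\Om$ has finite area, $\omega(r)\to0$ as $r\to0$. If $\ell(t)$ is the length of
$f(S(\zeta,t))$, then $\int_r^{2r}\ell(t)^2\,dt/t\le2\pi\omega(r)^2$. Hence
$\ell(t_r)\le4\omega(r)$ for some $t_r\in[r,2r]$. The mean value inequality for
$|f'|^2$ on $B(\zeta+t\nu,t)$ gives $|f'(\zeta+t\nu)|\le\omega(r)/r$ for
$r\le t\le2r$. So the connected set
\[
 \ga_\zeta([r,2r])\cup f(S(\zeta,t_r))
\]
has diameter at most $5\omega(r)$. It meets $E_{k+1}$ for all small $r$, because
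$\varphi(E_{k+1})$ is connected and has $\zeta$ in its closure. By \eqref{eq-sep},
$\ga_\zeta(r)\in E_k$ for all small $r$. Now Lemma~\ref{lem-gen}
proves~\eqref{eq-Lambda}.

\emph{Step} 3. \emph{Proof of \ref{f-a} and \ref{f-b}.}
If $E$ divides $P_\zeta$, then $\Lambda(E)=\{\zeta\}$, so $P_\zeta$ divides $E$
by~\eqref{eq-Lambda}. Thus each $P_\zeta$ is prime, and different points give
different prime ends. By \eqref{eq-Lambda} every end is divisible by some
$P_\zeta$, so there are no other prime ends. The impression is given by
Lemma~\ref{lem-gen}.

\emph{Step} 4. \emph{Proof of \ref{f-c}.}
Let $E=[E_k]$ be divisible by two different prime ends. We shall show that it is not
a $\Modp$-end. By \eqref{eq-Lambda}, $\Lambda(E)$ is a continuum in one of the
boundary circles. Choose $\zeta\in\Lambda(E)$ and $\eta>0$ with
$\bdy D\cap\overline{B(\zeta,2\eta)}\subset\Lambda(E)$. Take $z\in\Om$ with
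$\varphi(z)$ close to $\zeta$, so that $s=\de(z)$ is small, and let $V$ be the
component of $\Om\cap B(z,3s)$ containing $z$. By Step~1 we can arrange that
$\varphi(V)\subset B(\zeta,2\eta)$.

Consider a half-open segment $[a,b)\subset V$ with $b\in\bdy\Om$. Its tails generate
a singleton end, which is prime and so equals some $P_{\zeta'}$. Then
$\varphi\to\zeta'$ along the segment, whence $\zeta'\in\Lambda(E)$.
By~\eqref{eq-Lambda}, \emph{every such segment meets every $E_k$.}

Let $w\in\bdy\Om$ satisfy $|w-z|=s$. If $w$ were isolated in $\R^2\setm\Om$, then
$\varphi$ would extend conformally across $w$, and $\varphi(w)$ would be isolated in
$\bdy D$. This is impossible, since the limit of $\varphi$ along $[z,w)$ lies in
$\Lambda(E)$. As $\R^2\setm\Om$ has finitely many components, the one containing $w$
is not a point. So there is a continuum $Y\subset B(w,s/4)\setm\Om$.

Choose a unit vector $e$ with $|w-z-se|<s/4$ such that the projection of $Y$ onto
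$e^\perp$ has length $m>0$. (The last condition excludes at most two unit vectors.)
For $y\in Y$, the segment from $y-se$ to $y$ starts in $K=\overline{B(z,s/2)}$ and
stays in $V$ until it first hits $\bdy\Om$. It therefore contains a segment in $\Om$
joining $K$ to $E_k$. These segments are parallel and have length at most $s$.
H\"older's inequality and Fubini's theorem give
$\Modp(E_k,K,\Om)\ge ms^{1-p}$ for all large $k$, so $E$ is not a $\Modp$-end.

Together with \ref{f-a} this proves the first part of \ref{f-c}. The second part now
follows from Theorem~\ref{thm-known}\,\ref{k-a} and~\ref{k-c}, since two points in
the impression would give two different prime ends dividing the end.
\end{proof}

\section*{Appendix. Capacity estimates}
\addcontentsline{toc}{section}{Appendix}
\setcounter{section}{1}
\setcounter{thm}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{\Alph{section}}

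We return to the general space $X$. The first lemma replaces the Hausdorff content
estimate in Corollary~11.12 in~\cite{ABBS}. As there, we telescope along chains of
balls, following Haj\l asz--Koskela~\cite{HK}. We then use the resulting sums to
build a test function on all of $X$, and estimate it by a maximal function argument
found e.g.\ in Bojarski~\cite{Boj}.

\begin{lem}\label{lem-est}
Let $K=\overline{B(x_0,\de(x_0)/2)}$. For each $M$ there is a constant $C$ such that
\[
 C_p\bigl(\bdy\Om\cap\overline{E_{k+1}\cap\Om_M}\bigr)\le C\Modp(E_k,K,\Om)
\]
for every chain $\{E_k\}$ and every $k$ with $E_k\cap K=\varnothing$.
\end{lem}

\begin{proof}
Below, $C$ denotes constants independent of the chain, of $k$ and of $u$. Let
$\tau=1/(100\la L)$. The $5$-covering lemma gives countably many balls
$B_i=B(x_i,r_i)$, $i\ge1$, with $r_i=\tau\de(x_i)$, which cover $\Om$ and are such
that the balls $B_i'=\frac15B_i$ are pairwise disjoint. We have
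\begin{equation}\label{eq-Wh}
 \tfrac12\tau\de(z)\le r_i\le2\tau\de(z)\quad\text{for }z\in5\la B_i .
\end{equation}
So the balls $5\la B_i$ are compactly contained in $\Om$. By doubling they have
bounded overlap, and only finitely many $r_i$ exceed any given positive number. If
$B_i$ meets $B_j$, then $r_j\le2r_i$ and $B_j\subset5B_i$.

Let $u$ be admissible in \eqref{eq-mod-cap} for $E_k$ and $K$, and put
\[
 \beta_i=\biggl(\frac1{\mu(5\la B_i)}\int_{5\la B_i}g_u^p\,d\mu\biggr)^{1/p}.
\]
Doubling and the Poincar\'e inequality on $5B_i$ give
\begin{equation}\label{eq-nb}
 |u_{B_i}-u_{B_j}|\le Cr_i\beta_i\quad\text{if }B_i\cap B_j\ne\varnothing .
\end{equation}
Let $\eps=\eps_k$ and $A=1+4M/\tau$. Define the Lipschitz function
\[
 v=\sum_{i:\,r_i\ge\tau\eps/(8M)}r_i\beta_i\psi_i,\quad\text{where }
 \psi_i(x)=\min\Bigl\{1,\Bigl(2-\frac{d(x,x_i)}{Ar_i}\Bigr)_+\Bigr\}.
\]

We first bound $v$ from below at $x\in\bdy\Om\cap\overline{E_{k+1}\cap\Om_M}$. Choose
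$y\in E_{k+1}\cap\Om_M$ with $d(x,y)<\eps/4$, and a curve $\ga$ from $y$ to $x_0$
satisfying~\eqref{eq-John}. Since $x_0\notin E_k$, \eqref{eq-sep} shows that $\ga$
has diameter at least $\eps$. Choose $t_0$ with $\diam\ga([0,t_0])=\eps/4$, and let
$z_0=\ga(t_0)$. Then $\de(z_0)\le d(z_0,x)<\eps/2$.

If $z_0\in B_i$, then by \eqref{eq-Wh} and quasiconvexity each point of $B_i$ is
joined to $z_0$ by a curve of length at most $4L\tau\de(z_0)<\de(z_0)$. This curve
lies in $\Om$, and its union with $\ga([0,t_0])$ has diameter less than $\eps$. Hence
$B_i\subset E_k$ by \eqref{eq-sep}, and $u_{B_i}=1$. If instead $x_0\in B_i$, then
$B_i\subset K$ and $u_{B_i}=0$.

Since $\ga([t_0,1])$ is connected, there are distinct balls $B_{i_0},\ldots,B_{i_m}$
meeting it, with consecutive balls intersecting, such that $z_0\in B_{i_0}$ and
$x_0\in B_{i_m}$. For $t\ge t_0$, \eqref{eq-John} gives
\[
 \de(\ga(t))\ge\frac{\eps}{4M}\quad\text{and}\quad
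 d(x,\ga(t))\le2\diam\ga([0,t])\le2M\de(\ga(t)).
\]
By \eqref{eq-Wh}, each of these balls $B_i$ has $r_i\ge\tau\eps/(8M)$ and
$x\in AB_i$. Therefore \eqref{eq-nb} yields
\begin{equation}\label{eq-low}
 1=u_{B_{i_0}}-u_{B_{i_m}}\le C\sum_{l=0}^{m-1}r_{i_l}\beta_{i_l}\le Cv(x).
\end{equation}

We next estimate the norm of $v$. The radii $r_i$ are bounded, so $v+g_v\le CG$
a.e., where $G=\sum_i\beta_i\chi_{2AB_i}$. The noncentered maximal operator
$\mathcal M$ is bounded on $L^{p'}(X)$, where $1<p'\le\infty$ is the exponent
conjugate to $p$. For $h\ge0$ with $\|h\|_{L^{p'}(X)}\le1$, doubling and H\"older's
inequality give
\begin{align*}
 \int_XGh\,d\mu&\le C\sum_i\beta_i\mu(B_i')\inf_{B_i'}\mathcal Mh
 \le C\int_X\mathcal Mh\sum_i\beta_i\chi_{B_i'}\,d\mu\\
 &\le C\Bigl(\sum_i\beta_i^p\mu(B_i')\Bigr)^{1/p}
 \le C\biggl(\int_\Om g_u^p\,d\mu\biggr)^{1/p}.
\end{align*}
In the last two steps we used that the $B_i'$ are disjoint and that the $5\la B_i$
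have bounded overlap. By duality, $\|v\|_{\Np(X)}^p\le C\int_\Om g_u^p\,d\mu$. In view
of \eqref{eq-low} and \eqref{eq-mod-cap}, the lemma follows by taking the infimum
over $u$.
\end{proof}

The second lemma is standard, cf.\ the proof of Lemma~A.6 in~\cite{ABBS}. It is only
used to recover the range $p>Q-1$ from our criterion.

\begin{lem}\label{lem-Q}
If $p>Q-1$, then every continuum $Y\subset X$ has $C_p(Y)>0$.
\end{lem}

\begin{proof}
Otherwise there are functions $u$ of arbitrarily small $\Np(X)$-norm which equal $1$
near $Y$. For $x\in Y$ let $B_i=B(x,2^{-i})$, $i\ge0$. Then $\mu(B_i)\ge c2^{-iQ}$,
with $c>0$ independent of $x$ and $i$. If the norm is small, then
$u_{B_0}\le\frac12$, while $u_{B_i}=1$ for large $i$. Telescoping with the Poincar\'e
inequality gives
\[
 \frac12\le C\sum_{i=0}^\infty2^{-i(p+1-Q)/p}
 \biggl(2^i\int_{\la B_i}g_u^p\,d\mu\biggr)^{1/p}.
\]
Hence for each $x\in Y$ there is $i$ with $2^{-i}\le C\int_{\la B_i}g_u^p\,d\mu$. The
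$5$-covering lemma, applied to these balls $\la B_i$, yields
$\Hc(Y)\le C\|u\|_{\Np(X)}^p$. Thus $\diam Y\le2\Hc(Y)=0$, a contradiction.
\end{proof}

\end{document}
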